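# The sharp nonlinear Li–Yau inequality on complete manifolds, and its equality case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp Li–Yau inequality for every positive viscosity solution of the normalized $p$-Laplace flow and of Trudinger's equation on every complete manifold with $\operatorname{Ric}\ge0$, for all $1<p<\infty$. No growth condition and no further geometric hypothesis is imposed. The same proof gives the sharp Aronson–Bénilan inequality for bounded positive solutions of the doubly nonlinear equation in the slow diffusion range. For the first two equations, equality at one noncritical point forces the manifold to be Euclidean and the solution to be self-similar. The main tool is a three-point maximum principle, which localizes two-point estimates using only Ricci curvature.

## 1. Introduction

Throughout, $M$ is a complete connected Riemannian manifold of dimension $n\ge2$ without boundary. Li and Yau [LY] proved that if $\operatorname{Ric}\ge0$, every positive solution of the heat equation on $M\times(0,T)$ satisfies $|\nabla u|^2/u^2-u_t/u\le n/(2t)$. We prove the corresponding theorem for flows driven by
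$$\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)\qquad\text{or}\qquad\Delta_p^Nu=|\nabla u|^{2-p}\Delta_pu .$$

### Previous results

* In $\mathbb R^n$, sharp estimates for nonlinear diffusion go back to Aronson–Bénilan [AB] and Esteban–Vázquez [EV]. Andrews, Hauer and Slegers [AHS] prove the integrated inequalities for viscosity solutions by comparing two space-time points.
* Kotschwar and Ni [KN] proved sharp estimates on manifolds for two parabolic $p$-Laplace equations, including Trudinger's. Their localization requires a lower bound on sectional curvature.
* Banerjee, Garofalo and Mahmoudian [BGM] proved the sharp inequality for viscosity solutions of $u_t=\Delta_p^Nu$ on closed manifolds. Their noncompact result concerns approximating flows and their limits, and assumes a Hessian comparison for the distance function and a growth condition. They ask for an unconditional theorem, for the noncompact case with $\operatorname{Ric}\ge-\kappa$, and for rigidity [BGM, §7].
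* Jeffres and Li [JL] treat viscosity solutions of a large class of isotropic equations on closed weighted manifolds, by the two-point method.

On noncompact manifolds, a Ricci bound was known to suffice for the porous medium equation [LNVV], for $p$-harmonic functions [WZ], and for a Hamilton-type gradient estimate [Z]. The obstacle to a Li–Yau estimate for $p\ne2$ is that the linearized operator, applied to a distance function $r$, contains the term $\nabla^2r(\nabla u,\nabla u)$. Ricci curvature does not control this term.

### New results

Differential inequalities below hold in the viscosity sense, that is, for every $C^1$ function touching the solution from below. In particular they hold at every point of differentiability.

**Theorem 1.** *Let $\operatorname{Ric}\ge0$ and $1<p<\infty$.*

*(a) Every positive viscosity solution of $u_t=\Delta_p^Nu$ on $M\times(0,T)$ satisfies*
$$(p-1)\frac{|\nabla u|^2}{u^2}-\frac{u_t}u\le\frac{n+p-2}{2(p-1)t},$$
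*and, for $0<s<t<T$,*
$$u(x,s)\le u(y,t)\Big(\frac ts\Big)^{\frac{n+p-2}{2(p-1)}}\exp\frac{d(x,y)^2}{4(p-1)(t-s)} .$$

*(b) Let $u$ be a positive viscosity solution of $u_t=\Delta_p(u^\sigma)$ on $M\times(0,T)$. Assume either that $\sigma=1/(p-1)$ (Trudinger's equation), or that $\sigma>1/(p-1)$ and $u$ is bounded. Then*
$$\frac{|\nabla u^\sigma|^p}{\sigma u^{\sigma+1}}-\frac{u_t}u\le\frac{n}{\big(p+n(\sigma(p-1)-1)\big)\,t}.$$

We treat these equations together. Fix $p,q>1$ and $b\ge0$, and consider
$$v_t=m(v)\,Qv+|\nabla v|^q,\qquad m(v)=1+bv,\qquad Qv=|\nabla v|^{q-2}\Delta_p^Nv.\tag{1.1}$$
Part (a) corresponds to $q=2$, $b=0$, $v=(p-1)\log u$. Part (b) corresponds to $q=p$ and $b=\sigma-1/(p-1)$. There $v=(\sigma u^b-1)/b$ if $b>0$. If $b=0$, then $v=\log u$ and time is multiplied by $\sigma^{p-1}$.

Call a smooth function *flat* at a point if all its spatial derivatives of positive order vanish there. A *solution* of (1.1) is a continuous function $v$ with $m(v)>0$ such that, whenever $\varphi$ touches $v$ from below, the following hold at the contact point:

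* $\varphi_t\ge m(v)Q\varphi+|\nabla\varphi|^q$ if $\varphi\in C^2$ and $\nabla\varphi\neq0$;
* $\varphi_t\ge0$ if $\varphi$ is flat.

The reverse inequalities are required for functions touching from above. These conditions follow from the usual definitions, both the one by semicontinuous envelopes and, for $q<2$, the one by admissible test functions [OS]. They are preserved by the substitutions above.

Put $q'=q/(q-1)$ and
$$N=n-1+\frac{p-1}{q-1},\qquad a=\frac N{q+(q-1)bN},$$
$$L(d,\tau)=\sup_{P\ge0}\,(Pd-\tau P^q)=(q-1)\,\tau\Big(\frac d{q\tau}\Big)^{q'}.$$
Theorem 1 is a special case of part (i) of the next result.

**Theorem 2.** *Let $v$ solve (1.1) on $M\times(0,T)$. If $b>0$, assume that $v$ is bounded.*

*(i) If $\operatorname{Ric}\ge0$, then*
$$|\nabla v|^q-v_t\le a\,m(v)/t.\tag{1.2}$$
*If moreover $b=0$, then for $0<s<t<T$,*
$$v(x,s)\le v(y,t)+a\log(t/s)+L(d(x,y),t-s).\tag{1.3}$$

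*(ii) If $b=0$ and $\operatorname{Ric}\ge-\kappa$ with $\kappa\ge 0$, then for every $\theta\in(0,1)$,*
$$\theta|\nabla v|^q-v_t\le\frac a{\theta^3t}+C(n,p,q,\theta)\,\kappa^{q/2}.$$

The Euclidean self-similar solutions give equality in (1.2). For $b=0$ we prove a converse.

**Theorem 3.** *Let $b=0$ and $\operatorname{Ric}\ge0$, and let $v$ solve (1.1) on $M\times(0,T)$. Assume one of the following.*

1. *Equality holds in (1.2) at one point where $v$ is differentiable and $\nabla v\ne0$.*
2. *Equality holds in (1.3) for one choice of $x\ne y$ and $s<t$.*
3. *On some nonempty open set, $v$ is differentiable and equality holds in (1.2).*
4. *$q=2$, and equality holds in (1.2) at one point near which $v$ is smooth.*

*Then $M$ is isometric to $\mathbb R^n$, and there are $o\in M$ and $c\in\mathbb R$ such that*
$$v(x,t)=c-a\log t-L(d(o,x),t)\qquad\text{on }M\times(0,T).$$

We do not treat fast diffusion ($b<0$). Equality at a single critical point is covered only by case 4.

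**Method.** As in [AC, AHS, JL], we compare the solution at two points $x,y$. Instead of putting a cutoff on $x$ or $y$, we replace $d(x,y)$ by $d(x,z)+d(z,y)$ and put the cutoff on the free point $z$. No equation is evaluated at $z$, so $z$ can be varied isotropically. Only the Laplacian of the cutoff then appears.

## 2. The local estimate

Given $A>0$, put
$$\alpha=\frac A{1+(q-1)bA},\qquad\tau=\frac A\alpha\,t^{\alpha/A},\qquad U(x,\tau)=t^{\alpha b}v(x,t)+\frac{t^{\alpha b}-1}b.$$
For $b=0$ this means $\tau=t$ and $U=v+A\log t$. We have $m(U)=t^{\alpha b}m(v)$ and $d\tau/dt=t^{-(q-1)\alpha b}$. Hence (1.1) becomes
$$U_\tau=m(U)\Big(QU+\frac A\tau\Big)+|\nabla U|^q.\tag{2.1}$$
A flat function touching $U$ from below has nonnegative time derivative. If $A=N/q$, then $\alpha=a$ and (1.2) reads $U_\tau\ge|\nabla U|^q$. In Sections 2–4, the letters $s,t,T$ denote values of the new time $\tau$.

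**Theorem 4.** *Let $0<\theta<1$ and $A=N/(q\theta^3)$. There are $\gamma=\gamma(q)\in(0,1)$ and $\lambda=\lambda(n,p,q,\theta)$ with the following property. Suppose $\operatorname{Ric}\ge-\kappa$ on $B(o,3R)$, with $\kappa\geq 0$. Let $U$, defined on $B(o,3R)\times(0,T)$, arise as above from a solution $v$, and suppose $m(U)\le1$. Then*
$$U(x,s)-U(y,t)\le L\big(d(x,y),\theta(t-s)\big)+\lambda\kappa^{q/2}(t-s)+\lambda\Big(\frac{t-s}{R^q}\Big)^\gamma$$
*whenever $d(o,x)\le R$, $d(x,y)\le R/2$, $0<s<t<T$ and $t-s\le R^q/2$.*

For $b=0$ the hypothesis $m(U)\le1$ is automatic.

*Proof of Theorem 2, assuming Theorem 4.* We may take $T$ finite. If $b>0$ and $K>0$, the function $\tilde v$ with $m(\tilde v)=m(v)/K$ solves (1.1) after distances are divided by $K^{1/q'}$. This rescaling preserves (1.2), so we may assume $m(U)\le1$ for all $\theta$ near $1$.

Letting $R\to\infty$ in Theorem 4 gives
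$$U(x,s)-U(y,t)\le L\big(d(x,y),\theta(t-s)\big)+\lambda\kappa^{q/2}(t-s).\tag{2.2}$$
If $\kappa=0$, we may also let $\theta\to1$. For $b=0$ this gives (1.3).

Suppose $\varphi\in C^1$ touches $U$ from below at $(y,t)$. Take $x=\exp_y(h\xi)$ and $s=t-h$ in (2.2), and let $h\downarrow0$. We get
$$\langle\nabla\varphi,\xi\rangle-L(|\xi|,\theta)-\varphi_t\le\lambda\kappa^{q/2}.$$
Maximizing over $\xi$ gives $\theta|\nabla\varphi|^q-\varphi_t\le\lambda\kappa^{q/2}$. This proves (ii). With $\kappa=0$ and $\theta=1$ it proves (1.2). ∎

## 3. The three-point maximum principle

In this section $U$ solves (2.1), and $\operatorname{Ric}\ge-\kappa$ along the minimizing geodesics that occur. We start with the usual radial test.

**Lemma 5.** *Fix $z\in M$. Suppose $U(y,t)+h(d(z,y),t)$, with $h\in C^2$, has a local minimum at a point where $r=d(z,y)>0$ and $P=h_r>0$. Then, at that point,*
$$\frac At+\frac{P^q+h_t}{m(U)}\le P^{q-2}\Big[(p-1)h_{rr}+\frac{(n-1)P}r\Big]+\sqrt{(n-1)\kappa}\;P^{q-1}.$$

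*Proof.* Test from below with $-h$ and use $\Delta r\le(n-1)/r+\sqrt{(n-1)\kappa}$. At a cut point, use Calabi's upper barriers for $r$. ∎

Now fix $x_0\in M$. For three points $x,y,z$ write
$$d_1=d(x,z),\qquad d_2=d(z,y),\qquad\ell=d_1+d_2 .$$
Primes on $\Phi$ denote derivatives in $\ell$.

**Lemma 6.** *Let $\Phi,\psi\in C^2$, $\eta\ge0$, $0\le\kappa\le1$, and*
$$\Xi=\Phi(\ell,s,t)+\psi(d_1)+\eta\,d(x_0,z)^2 .$$
*Suppose $U(x,s)-U(y,t)-\Xi$ has a local maximum in $(x,s,y,t,z)$ at a point where*
$$d_1,d_2>0,\quad d(x_0,z)\le1,\quad P:=\Phi'>0,\quad P_1:=\Phi'+\psi'>0,\quad\Phi'',\psi''\ge0 .$$
*Define*
$$W_1=\frac As+\frac{P_1^q-\Xi_s}{m(U(x,s))},\qquad W_2=\frac At+\frac{P^q+\Xi_t}{m(U(y,t))}.$$
*Then for every $\mu\in[0,1]$, with $C=C(n,p)$,*
$$\begin{aligned}P^{2-q}W_2-\mu^2P_1^{2-q}W_1\le{}&(1-\mu)^2\Big[(p-1)\Phi''+\frac{(n-1)P}{d_2}\Big]\\&+\kappa(P_1d_1+Pd_2)+C\Big(\frac{\eta\,\Phi''}P+\psi''+\eta\Big).\end{aligned}$$

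*Proof.* **Smooth barriers.** Take a unit-speed minimizing geodesic $\mathbf c$ of length $r>0$. Given small vectors $V_0,V_1$ at its endpoints, let $J$ interpolate linearly between their parallel translates. The length of the curve $\exp_{\mathbf c}J$ is a smooth function of its two endpoints. It is an upper barrier for the distance. Along the variation $(\epsilon V_0,\epsilon V_1)$, its first two derivatives are
$$\dot r=\langle V_1-V_0,\mathbf c'\rangle,\qquad\ddot r=\frac{|V_1^\perp-V_0^\perp|^2}r-\int_{\mathbf c}\langle R(J^\perp,\mathbf c')\mathbf c',J^\perp\rangle.\tag{3.1}$$
Replace $d_1$, $d_2$ and, if $z\ne x_0$, $d(x_0,z)$ by these barriers. Since $P,P_1>0$, the local maximum persists, and $\Xi$ is now $C^2$.

Let $\xi_1,\xi_2\in T_zM$ be the unit tangents of the geodesics from $x$ to $z$ and from $z$ to $y$. The condition $\nabla_z\Xi=0$ gives $|P_1\xi_1-P\xi_2|\le2\eta$. Hence $|P_1-P|\le 2\eta$ and
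$$|\xi_1-\xi_2|\le4\eta/P.\tag{3.2}$$

**The matrix inequality.** Apply the theorem on sums [CIL, Theorem 3.2] in normal coordinates to the functions $U(x,s)$, $-U(y,t)$ and the zero function of $z$. The times $s,t$ are treated as independent coordinates. For each $\epsilon>0$ we obtain a limiting superjet of $U$ at $(x,s)$ and a limiting subjet at $(y,t)$. Their spatial Hessians $H_1,H_2$ satisfy
$$H_1(X,X)-H_2(Y,Y)\le\ddot\Xi+\epsilon(|X|^2+|Y|^2+|Z|^2),\tag{3.3}$$
where $\ddot\Xi$ is the second derivative in the spatial direction $(X,Y,Z)$. Their gradients are tangent to the two geodesics and have lengths $P_1$ and $P$.

Identify tangent spaces by parallel transport, and put $\mathcal T_j=\operatorname{tr}H_j+(p-2)H_j(\xi_j,\xi_j)$. Equation (2.1) gives
$$-P_1^{q-2}\mathcal T_1\le W_1,\qquad-P^{q-2}\mathcal T_2\ge W_2 .$$
It therefore suffices to bound $\mu^2\mathcal T_1-\mathcal T_2$.

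**The variations.** Let $(e_i)$ be an orthonormal basis of $T_zM$, and let $\nu=\sqrt{p-1}$. In (3.3) use
$$X_i=\mu\big(e_i+(\nu-1)\langle e_i,\xi_1\rangle\xi_1\big),\qquad Y_i=e_i+(\nu-1)\langle e_i,\xi_2\rangle\xi_2,\qquad Z_i=\mu e_i,$$
and sum over $i$. The left side is $\mu^2\mathcal T_1-\mathcal T_2$. On the right,
$$\ddot\Xi=\Phi''\dot\ell^2+\psi''\dot d_1^2+P_1\ddot d_1+P\ddot d_2+\eta\,\big(d(x_0,z)^2\big)^{\cdot\cdot}.$$
By (3.1), for the $i$-th variation,
$$\dot d_1=\mu(1-\nu)\langle e_i,\xi_1\rangle,\qquad\dot\ell=\big\langle e_i,\ \nu(1-\mu)\xi_2+\mu(1-\nu)(\xi_1-\xi_2)\big\rangle .$$
Thus $\sum_i\dot d_1^2\le C$, and by (3.2), $\sum_i\dot\ell^2\le(p-1)(1-\mu)^2+C\eta/P$.

Along each of the three geodesics, $J_i^\perp=f\,e_i^\perp$ for a scalar function $0\le f\le1$ independent of $i$. The curvature terms in (3.1) therefore sum to $-\int f^2\operatorname{Ric}(\mathbf c',\mathbf c')$. Hence
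$$\sum_i\ddot d_1\le\kappa d_1,\qquad\sum_i\ddot d_2\le\frac{(n-1)(1-\mu)^2}{d_2}+\kappa d_2,\qquad\sum_i\big(d(x_0,z)^2\big)^{\cdot\cdot}\le2n+2 .$$
Add these estimates and let $\epsilon\to0$. ∎

## 4. Proof of Theorem 4

In this section the positive constants $c,C$ depend only on $n,p,q,\theta$. They do not depend on $\lambda$, which is chosen large at the end. Put
$$\beta=\tfrac12\min(1,q'-1),\qquad\gamma=\frac\beta{qq'(2q'+2)},\qquad\Lambda=\lambda\kappa^{q/2},\qquad\delta=t-s .$$

### Step 0. A flattened cost

Since $\theta<1$, there is a smooth function $S:\mathbb R\to[0,\infty)$ such that:

* $S=0$ on $(-\infty,8]$, and $S(r)=e^{-1/(r-8)}$ for $r$ slightly larger than $8$;
* $0\le S'\le1/\theta$;
* $S(r)\le r$ for $r\ge0$, with equality for large $r$.

As $S\ge0$ and $S''$ is bounded, $S'\le C\sqrt S$. For $k>0$ define the smooth function
$$\Phi_k(\ell,\delta)=\int_0^\ell\Big(\frac{kS(r/k)}{q\theta\delta}\Big)^{1/(q-1)}dr .$$
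Replacing $kS(r/k)$ by $r$ would give $L(\ell,\theta\delta)$, and the two integrands agree for $r\ge Ck$. Hence, with $P=\Phi_k'$,
$$0\le L(\ell,\theta\delta)-\Phi_k\le C\delta\,(k/\delta)^{q'},\qquad|\partial_\delta\Phi_k+\theta P^q|\le C(k/\delta)^{q'}.\tag{4.1}$$
For $\ell>8k$ we have
$$P^{q-1}=\frac{kS(\ell/k)}{q\theta\delta},\qquad P^{q-2}\Phi_k''=\frac{S'(\ell/k)}{(q-1)q\theta\delta}.\tag{4.2}$$
Since $kS(\ell/k)\le(\ell-8k)/\theta$, it follows that
$$P^{q-2}\Big[(p-1)\Phi_k''+\frac{(n-1)P}r\Big]\le\frac N{q\theta^2\delta}=\frac{\theta A}\delta\qquad\text{for }r\ge\ell-8k .\tag{4.3}$$

The following observation handles the region $\ell\le8k$.

**(F)** *Let $r\ge0$ and let $j$ be smooth. Suppose $U(y,t)+\Phi_k(r+d(z,y),t-s)+j(t)$ has a local minimum in $(y,t)$ at a point where $r+d(z,y)\le8k$. Then $j'(t)\le0$.*

Indeed, $\Phi_k(r+d(z,y'),\cdot)\le\Phi_k(8k+d(y,y'),\cdot)$. The right side is smooth, and it vanishes and is flat at $y'=y$. So the flat test applies.

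### Step 1. Choice of a point and a scale

Shift $v$ slightly in time and decrease $T$. This preserves $m(U)\le1$, and the conclusion passes to the limit as the shift tends to zero. So we may assume that $T<\infty$ and that $v$ is continuous on the closed cylinder over $\overline B(o,2R)$.

Fix a smooth nondecreasing function $\chi:[0,1)\to[0,\infty)$ which vanishes on $[0,\frac12]$ and equals $1/(1-r)$ near $1$. Then $|\chi''|\le C(1+\chi')^{3/2}$. Write
$$\rho=\rho(x)=2R-d(o,x),\qquad d=d(x,y),\qquad\Theta(t)=\frac{\varepsilon}{T-t},$$
with $\varepsilon>0$. On the set $\mathcal D=\{d<\rho,\ 0<s<t<T,\ \delta<\rho^q\}$ define
$$Z=U(x,s)-U(y,t)-L(d,\theta\delta)-\Lambda\delta-\lambda\Big(\frac\delta{\rho^q}\Big)^\gamma-\chi\Big(\frac d\rho\Big)-\chi\Big(\frac\delta{\rho^q}\Big)-\Theta(t).$$
It suffices to prove $Z\le0$ for every $\varepsilon$. Suppose that $Z_*=\sup Z>0$.

Let $Z_k\ge Z$ be obtained by replacing $L(d,\theta\delta)$ with $\Phi_k(d,\delta)$. For small $k$, the sets $\{Z_k\ge Z_*/2\}$ lie in one compact subset of $\mathcal D$, for the following reasons.

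* The difference $U(x,s)-U(y,t)$ is bounded above, and it is less than $Z_*/2$ when $d$ and $\delta$ are both small. If only $\delta$ is small, then $\Phi_k$ is large. So $\delta$, and hence $\rho$, is bounded below.
* As $s\to0$, we have $U(x,s)\to-\infty$ if $b=0$, and $U(x,s)\to-1/b\le U(y,t)$ if $b>0$, uniformly in $x$. So $s$ is bounded below.
* The terms $\chi$ and $\Theta$ exclude the rest of the boundary.

Consider a maximum point of $Z_k$, and fix its coordinates $(x,s)$. By (F), $d>8k$. Put
$$\hat P=\Phi_k'+\chi'(d/\rho)/\rho,\qquad\zeta=\lambda(\delta/\rho^q)^\gamma .$$
Lemma 5, (4.1) and $m(U)\le1$ give, as $k\to0$,
$$\begin{aligned}\frac At+\Lambda+\frac{\gamma\zeta}\delta+(1-\theta)\hat P^q\le{}&\hat P^{q-2}\Big[(p-1)\Big(\Phi_k''+\frac{\chi''(d/\rho)}{\rho^2}\Big)+\frac{(n-1)\hat P}d\Big]\\&+C\sqrt\kappa\,\hat P^{q-1}+o(1).\end{aligned}\tag{4.4}$$
By Young's inequality, the curvature term is at most $\frac{1-\theta}2\hat P^q+C\kappa^{q/2}$. For large $\lambda$ we have $C\kappa^{q/2}\le\Lambda/2$.

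Suppose $d\ge\rho/2$. For small $k$ we then have $\rho\hat P\ge c$ and $\Phi_k''\le C\hat P/\rho$. The first term on the right of (4.4) is therefore at most
$$C\rho^{-q}(\rho\hat P)^{q-1/2}\le\tfrac{1-\theta}2\hat P^q+C\rho^{-q}.$$
Since $\zeta/\delta\ge\lambda\rho^{-q}$, this contradicts (4.4) for large $\lambda$.

Hence $d<\rho/2$, and by (4.3) that term is at most $\theta A/\delta$. Let $k\to0$ along a subsequence. We obtain a maximum point $(x_0,s_0,y_0,t_0)$ of $Z$ at which
$$\frac At+\frac\Lambda2+\frac{\gamma\zeta}\delta+\frac{1-\theta}2\Big(\frac d{q\theta\delta}\Big)^{q'}\le\frac{\theta A}\delta.\tag{4.5}$$
From now on, $\zeta$ denotes the value at this point.

Equation (2.1) and the form of $Z$ are unchanged when distances are divided by $r$ and times by $r^q$. So we may assume $t_0-s_0=1$. Then (4.5) gives
$$0<\zeta\le C,\qquad\Lambda\le C,\qquad s_0\ge\theta^{-1}-1,\qquad d(x_0,y_0)\le D,$$
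where $D=D(n,p,q,\theta)\ge1$. For large $\lambda$, we have $\kappa=(\Lambda/\lambda)^{2/q}\le1$, and $\rho_0:=\rho(x_0)=(\lambda/\zeta)^{1/(q\gamma)}$ is large.

### Step 2. Inserting the third point

We now fix a new value of $k$, and two further parameters:
$$k=\rho_0^{-1/q'},\qquad\eta=k^{q'-\beta},\qquad\omega=k^\beta\zeta^{-2q'}.$$
Our choice of $\gamma$ gives $k^\beta=(\zeta/\lambda)^{2q'+2}$. Therefore
$$\omega=\lambda^{-2q'-2}\zeta^2,\qquad k^{q'}\le\eta\le k\le k^\beta\le C\omega,\qquad\eta/\zeta\le C\omega.\tag{4.6}$$
Put $\Phi=\Phi_k(\ell,\delta)+\eta(\ell-D)_+^3$ and $\psi(d_1)=(\eta/k)(d_1-k)^2$, and define
$$\Xi=\Phi+\psi(d_1)+\Lambda\delta+\zeta\delta^\gamma+\Theta(t)+\eta\big[d(x_0,z)^2+(s-s_0)^2+(t-t_0)^2\big].$$
This has the form in Lemma 6, once the terms depending only on time are absorbed into the first function there.

Maximize $Y=U(x,s)-U(y,t)-\Xi$ subject to
$$d(x_0,z)\le1,\quad d_1\le1,\quad\ell\le D+1,\quad|s-s_0|,|t-t_0|\le c_0,\quad t<T,$$
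where $c_0=\min\{\frac14,\frac12(\theta^{-1}-1)\}$. The maximum is attained because $\Theta$ blows up at $T$.

On this set, $\delta\in[\frac12,\frac32]$, the point $(x,s,y,t)$ lies in $\mathcal D$, and both $\chi$-terms vanish. Since $\rho$ is $1$-Lipschitz,
$$\big|\lambda(\delta/\rho(x)^q)^\gamma-\zeta\delta^\gamma\big|\le C/\rho_0=Ck^{q'}.$$
Using $\ell\ge d(x,y)$ and (4.1), we get $Y\le Z_*+Ck^{q'}-\eta\,\Pi$, where
$$\Pi=\frac{(d_1-k)^2}k+(\ell-D)_+^3+d(x_0,z)^2+(s-s_0)^2+(t-t_0)^2 .$$
On the other hand, $Y(x_0,s_0,y_0,t_0,x_0)\ge Z_*-\eta k\ge Z_*-k^{q'}$. Thus $\Pi\le Ck^\beta$ at a maximum point $(x,s,y,t,z)$, and this point is interior. At this point also
$$U(x,s)-U(y,t)\ge Z_*-k^{q'}+\zeta\delta^\gamma>0 .$$
Write $m_1=m(U(x,s))$ and $m_2=m(U(y,t))$. Since $b\ge0$,
$$0<m_2\le m_1\le1.\tag{4.7}$$

By (4.6), the terms of $\Xi$ that depend only on time have positive total $t$-derivative. So (F) gives $\ell>8k$, and $P=\Phi'>0$.

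Next we show that $z$ differs from $x$ and $y$. Let $z'$ lie on a minimizing geodesic from $x$ to $y$, with $d(x,z')\le k$. Replacing $z$ by $z'$ does not increase $\ell$. For large $\lambda$, both points lie within $1/200$ of $x_0$, and $d(z,z')\le d_1+k$. Maximality gives
$$(d_1-k)^2\le(d(x,z')-k)^2+\frac{k(d_1+k)}{100}.$$
Taking $z'=x$ gives $d_1<3k$. Hence $d(x,y)\ge\ell-2d_1>2k$, and we may take $d(x,z')=k$. This gives
$$k/2\le d_1\le3k/2,\qquad d_2\ge6k,\qquad|\psi'(d_1)|\le\eta.\tag{4.8}$$

### Step 3. A lower bound for the gradient

At the maximum point define
$$X=P^q+\partial_\delta\Phi+\Lambda+\gamma\zeta\delta^{\gamma-1}.$$
Then
$$P^q-\Xi_s=X+O(\eta),\qquad P^q+\Xi_t\ge X-C\eta.\tag{4.9}$$
The term $\eta(\ell-D)_+^3$ is nonzero only where $c\le P\le C$. It therefore changes (4.1)–(4.3) only by $O(\eta)$. In particular $X=(1-\theta)P^q+\Lambda+\gamma\zeta\delta^{\gamma-1}+O(\eta)$, and so
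$$c\,(P^q+\Lambda+\zeta)\le X\le C.\tag{4.10}$$

We claim that
$$P^{q-1}\ge c\,k\,\zeta^2.\tag{4.11}$$
If $\ell\ge9k$, this follows from (4.2) and $\zeta\le C$. If $8k<\ell<9k$, fix $(x,s,z)$ and apply Lemma 5. By (4.7)–(4.10) and (4.2),
$$c\,\zeta\le C\big(S'(\ell/k)+S(\ell/k)\big)\le C\sqrt{S(\ell/k)}.$$
Now (4.2) gives (4.11) again.

Consequently,
$$\frac\eta P\le Ck^{1-\beta}\zeta^{2-2q'}\le C\omega,\qquad P^{q-2}\,\frac\eta k\le C\omega.\tag{4.12}$$
To check the second bound, consider two cases. If $q\ge2$, its left side is at most $Ck^{q'-1-\beta}=Ck^\beta$. If $q<2$, then by (4.11) it is at most $Ck^{1-\beta}\zeta^{4-2q'}$.

By (4.8) and (4.12), $P_1=P+\psi'$ is positive and $P_1/P=1+O(\omega)$. So Lemma 6 applies.

### Step 4. The contradiction

By (4.6)–(4.10), for a suitable $C$ the number $E=(X+C\eta)/m_1\ge X$ satisfies
$$W_1\le\frac As+E,\qquad W_2\ge\frac At+(1-C\omega)E .$$
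Multiply the inequality of Lemma 6 by $P^{q-2}$, and estimate the three terms on its right side as follows.

* The first is controlled by (4.3), since $d_2\ge\ell-8k$.
* The curvature term is at most $C\kappa\ell P^{q-1}$, and $\ell\le CP^{q-1}+Ck$ by (4.2).
* The last is at most $C\omega$, by (4.12) and $P^{q-2}\Phi''\le C$.

Thus for all $\mu\in[0,1]$,
$$\frac At+E\le\mu^2\Big(\frac As+E\Big)+(1-\mu)^2\frac A\delta+C\kappa P^{2q-2}+C\omega(1+E).\tag{4.13}$$

For $w>0$,
$$\min_{0\le\mu\le1}\Big[\mu^2w+(1-\mu)^2\frac A\delta\Big]=w-I(w),\qquad I(w)=\frac{\delta w^2}{A+\delta w}.$$
Since $I(w)/w$ is increasing, $I$ is superadditive and $I(E)\ge E\,I(X)/X\ge cEX$. Also $I(A/s)=A/s-A/t$. Minimizing (4.13) over $\mu$ therefore gives
$$cEX\le I(E)\le C\kappa P^{2q-2}+C\omega(1+E).$$
Multiply by $X/E\le1$ and use $X\le C$. This gives $X^2\le C\kappa P^{2q-2}+C\omega$. But by (4.10) and (4.6),
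$$\kappa P^{2q-2}=\lambda^{-2/q}\Lambda^{2/q}(P^q)^{2/q'}\le C\lambda^{-2/q}X^2,\qquad\omega\le C\lambda^{-2q'-2}X^2 .$$
Since $X>0$, this is impossible when $\lambda$ is large in terms of $n,p,q,\theta$. Theorems 4, 2 and 1 follow. ∎

## 5. Proof of Theorem 3

Now $b=0$, $a=N/q$ and $U=v+a\log t$. Inequality (1.3) reads
$$U(x,s)\le U(y,t)+L(d(x,y),t-s).\tag{5.1}$$
If $r(x)>0$ is smooth with $|\nabla r|=1$, then $\Gamma=c-L(r,t)$ satisfies
$$\Gamma_t-Q\Gamma-\frac at-|\nabla\Gamma|^q=\frac{r\Delta r-(n-1)}{qt}.\tag{5.2}$$

We use the following form of the strong maximum principle.

**(SMP)** *Let $\Gamma$ be smooth with $\nabla\Gamma\ne0$ on an open space-time set $\Omega$. Suppose that $\Gamma$ is a supersolution of (2.1) with $\Gamma\ge U$, or a subsolution with $\Gamma\le U$. Then equality at a point propagates along every path in $\Omega$ on which time does not increase.*

The equation is locally uniformly parabolic, with smooth coefficients, near the jets of $\Gamma$. Nirenberg's barrier proof [Ni] uses only $C^2$-small perturbations of $\Gamma$ as test functions, so it applies to the viscosity solution $U$.

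We first assume hypothesis 1, at the point $(x_0,t_0)$.

### Step 1. Local smoothness

We use Wang's small perturbation theorem [W, Corollary 1.2]. Suppose an equation is smooth and uniformly parabolic near the jets of a smooth solution $\varphi$ on a unit cylinder. Then every viscosity solution sufficiently close to $\varphi$ in $L^\infty$ is $C^{2,\alpha}$ on the half cylinder. The required closeness depends only on the bounds for the equation and for $\varphi$.

By local solvability of elliptic equations, there is a smooth solution $\varphi(x)$ of $Q\varphi+|\nabla\varphi|^q=0$ near $x_0$ with the same value and gradient at $x_0$ as $v(\cdot,t_0)$. In coordinates centered at $x_0$, put
$$v_\epsilon(x,t)=\epsilon^{-1}\big(v(\epsilon x,t_0+\epsilon^2t)-v(x_0,t_0)\big),$$
and define $\varphi_\epsilon$ likewise. These two functions solve the same equation, and Wang's hypotheses hold uniformly in $\epsilon$. Differentiability gives $v_\epsilon-\varphi_\epsilon\to0$ locally uniformly. By Wang's theorem and Schauder theory, $v$ is smooth near $(x_0,t_0)$.

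### Step 2. The local form of the solution

Near $(x_0,t_0)$, put $P=|\nabla v|$ and $W=P^q-v_t=-Qv$. Let $\mathcal L$ be the linearization of $Qv+|\nabla v|^q$, so that $(\mathcal L-\partial_t)v_t=0$. In an orthonormal frame with $e_1=\nabla v/P$, Bochner's computation for $P^q$ gives
$$\begin{aligned}(\mathcal L-\partial_t)W&=qP^{2q-4}\Big[(p-1)(q-1)v_{11}^2+(p+q-2)\sum_{i>1}v_{1i}^2+\sum_{i,j>1}v_{ij}^2+\operatorname{Ric}(\nabla v,\nabla v)\Big]\\&\ge W^2/a .\end{aligned}\tag{5.3}$$
The inequality is Cauchy–Schwarz, applied to $W=-P^{q-2}\big((p-1)v_{11}+\sum_{i>1}v_{ii}\big)$.

The function $F=a/t-W$ is nonnegative by Theorem 2 and vanishes at $(x_0,t_0)$. By (5.3),
$$(\partial_t-\mathcal L)F\ge-\Big(\frac Wa+\frac1t\Big)F.\tag{5.4}$$
The classical strong maximum principle gives $F=0$ on a cylinder $\mathcal O\times(t_1,t_0]$, where $\mathcal O$ is a ball around $x_0$. Equality in (5.3) shows that $\nabla^2v$ is diagonal there, with
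$$(q-1)v_{11}=v_{22}=\dots=v_{nn}=-\frac{P^{2-q}}{qt}.$$
Equivalently, $V=-qtP^{q-2}\nabla v$ satisfies $\nabla V=\mathrm{Id}$. So $r=|V|=qtP^{q-1}$ has $\nabla r=-e_1$ and $\Delta r=(n-1)/r$.

Differentiating $v_t=P^q-a/t$ gives $P_t=-P/((q-1)t)$. Thus $r$ is independent of time. All first derivatives of $U+L(r,t)$ now vanish, so
$$U=c-L(r(x),t)\qquad\text{on }\mathcal O\times(t_1,t_0].\tag{5.5}$$

### Step 3. Following the equality back to time zero

Let $r_0=r(x_0)$, and let $\Sigma$ be a small piece of $\{r=r_0\}$ around $x_0$. Put
$$\Psi(y,\sigma)=\exp_y(-\sigma\nabla r)\quad(y\in\Sigma),\qquad x_\sigma=\Psi(x_0,\sigma).$$
Let $\sigma_*$ be the smaller of $r_0$ and the first focal distance of $\Sigma$ along $x_\sigma$.

Fix $\sigma_1<\sigma_*$. After shrinking $\Sigma$, the map $\Psi$ is a local diffeomorphism on $\Sigma\times(0,\sigma_1)$. Pull back the metric and $U$, and extend $r$ by $r=r_0-\sigma$. Riccati comparison gives $\Delta r\ge(n-1)/r$. By (5.2), $\Gamma=c-L(r,s)$ is a supersolution.

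Let $\Omega$ be the set of $(y,\sigma,s)$ for which $t:=sr_0/r$ lies in $(t_1,t_0)$. The pairs $(r,s)$, $(\sigma,t-s)$ and $(r_0,t)$ are proportional, and $L$ is homogeneous of degree one. So (5.1) and (5.5) give
$$U(\Psi(y,\sigma),s)\le c-L(r_0,t)+L(\sigma,t-s)=\Gamma\qquad\text{on }\Omega .$$
For fixed $(y,t)$, equality holds for small $\sigma$ by (5.5), and $s$ decreases as $\sigma$ increases. By (SMP), $U=\Gamma$ on $\Omega$.

Now (5.2) forces $\Delta r=(n-1)/r$, so the Jacobian of $\Psi$ is $(r/r_0)^{n-1}$. Since $\sigma_1<\sigma_*$ was arbitrary, there is no focal point before $r_0$. Thus $\sigma_*=r_0$.

Put $o=x_{r_0}$. Fix $t\in(t_1,t_0)$ and let $\sigma\uparrow r_0$. Then $s=tr/r_0\to0$ and $U(x_\sigma,s)=c-L(r,s)\to c$. Applying (5.1) from these points gives
$$U(y,t)\ge c-L(d(o,y),t)\qquad\text{on }M\times(0,T).\tag{5.6}$$

### Step 4. The manifold is Euclidean

Comparing (5.5) and (5.6) at $x_0$ gives $d(o,x_0)\ge r_0$. So the geodesic $x_\sigma$ is minimizing. Its interior points lie in
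$$M'=M\setminus(\{o\}\cup\operatorname{Cut}(o)),$$
which is connected and dense.

On $M'$, the right side of (5.6) is a smooth subsolution, by (5.2) and Laplacian comparison. By Step 3 it touches $U$ at points $(x_\sigma,s)$ with $s$ arbitrarily close to $t_0$. By (SMP) and continuity, equality holds in (5.6) on $M\times(0,t_0]$. Then (5.2) gives $\Delta d(o,\cdot)=(n-1)/d(o,\cdot)$ on $M'$. Hence $\exp_o$ has Jacobian $1$ up to the cut locus.

Suppose $y$ is a cut point of $o$. It is not conjugate to $o$ along any minimizing geodesic, so two different minimizing geodesics reach it. They give smooth functions $\Gamma_1,\Gamma_2$ touching $U$ from below at $(y,t_0/2)$, whose gradients are distinct and have equal length. For every $K>0$, the function
$$\varphi=\tfrac13\Gamma_1+\tfrac23\Gamma_2+K(\Gamma_1-\Gamma_2)^2$$
is locally at most $\max(\Gamma_1,\Gamma_2)$, so it also touches $U$ from below. Its first derivatives at the contact point do not depend on $K$, and $\nabla\varphi\ne0$. But $Q\varphi\to+\infty$ as $K\to\infty$, which contradicts the equation.

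So $\operatorname{Cut}(o)$ is empty, and all balls about $o$ have Euclidean volume. By the equality case of Bishop's theorem, $M=\mathbb R^n$.

### Step 5. Later times

Take $o=0$ and $G=c-a\log t-L(|x|,t)$. We know that $v\ge G$ everywhere, with equality for $t\le t_0$. It remains to show that if $v=G$ at a time $t_*<T$, then $v\le G$ for a short time afterwards.

Fix $T'\in(t_*,T)$. By (5.1), $v\le C_0(1+|x|^{q'})$ for $t\in[t_*,T']$. Choose $r_1$ so that, for large $R$, we have $G<-2R^{q'}$ whenever $|x|\ge r_1R$ and $t\in[t_*,T']$. Choose two smooth functions $h$ and $f$ as follows.

* $h(r)=r$ for $r\ge-1$, $h$ is constant for $r\le-2$, and $0<h'<1$ in between. For $r$ slightly larger than $-2$, $h'(r)=e^{-1/(r+2)}$.
* $f(r)=C_1e^{-1/(r-r_1-1)}$ for $r>r_1+1$, and $f=0$ otherwise.

Let $K=1+\sup(f')^{q-1}$ and $t^*=\min(T',t_*+1/K)$. On the cylinder $|x|\le(r_1+2)R$, $t_*\le t<t^*$, put
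$$\Gamma=R^{q'}\Big[h\big(G/R^{q'}\big)+f\big(|x|/R+K(t-t_*)\big)\Big].$$
For $C_1$ large, independent of $R$, we have $\Gamma\ge v$ on the parabolic boundary. The two summands are nonconstant in disjoint regions.

Let $\mathcal R=\Gamma_t-Q\Gamma-|\nabla\Gamma|^q$. It vanishes where $h'=1$ and $x\ne0$. Where $0<h'<1$, the quantity $|\nabla G|^q$ is comparable to $R^{q'}$, and
$$\mathcal R\ge C^{-1}R^{q'}\big(h'-(h')^q\big)-C\big(|h'-(h')^{q-1}|+(h')^{q-2}|h''|\big).$$
Where $f'>0$,
$$\mathcal R\ge R^{q'}f'-C(f')^{q-2}(|f''|+f').$$
Here $C$ is independent of $R$. In each case the subtracted term is bounded, and it tends to zero at the endpoints where the first term vanishes. Hence, given $\epsilon>0$, for large $R$ we have $\mathcal R\ge-\epsilon$ wherever $\nabla\Gamma\ne0$. At the remaining points with $x\ne0$, the function $\Gamma$ is flat and $\Gamma_t=0$.

For small $w\in\mathbb R^n$, let
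$$\mathcal M(w)=\max\Big[v(x+w,t)-\Gamma(x,t)-2\epsilon(t-t_*)-\frac\epsilon{t^*-t}\Big].$$
Suppose $\mathcal M(0)>0$. Then for all small $w$ the maximum is interior. By the equation and the preceding bounds, it must be attained at $x=0$.

Near $x=0$ we have $\Gamma=G$, which has a strict spatial maximum at $0$. Evaluating the expression for $w'$ at $x=w-w'$ therefore gives $\mathcal M(w')>\mathcal M(w)$ for all small $w'\ne w$. This is absurd, since $w$ and $w'$ can be interchanged.

So $\mathcal M(0)\le0$. Letting $R\to\infty$ and then $\epsilon\to0$ gives $v\le G$ for $t_*\le t<t^*$. This proves the theorem under hypothesis 1.

### Step 6. The other hypotheses imply hypothesis 1

*Hypothesis 2.* By (5.1), for $s<\tau<t$,
$$U(x,s)-L(d(x,z),\tau-s)\le U(z,\tau)\le U(y,t)+L(d(z,y),t-\tau).$$
Take $z$ to be the midpoint of a minimizing geodesic from $x$ to $y$, and $\tau=(s+t)/2$. The two outer functions are smooth near this point and agree at it. So $U$ is differentiable there, with $U_t=|\nabla U|^q>0$.

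*Hypothesis 3.* If $\nabla v$ vanished on the whole open set, then locally $v=\text{const}-a\log t$. This violates the flat test.

*Hypothesis 4.* We may assume $\nabla v=0$ at the given point $(x_0,t_0)$. Then $v_t<0$ nearby, so by the flat test noncritical points are dense nearby. The equation then shows that $\nabla^2v(x_0,t_0)\ne0$. Let $e$ be an eigenvector with nonzero eigenvalue. With $\xi=\nabla v/|\nabla v|$, the drift of $\mathcal L$ is
$$2\nabla v+2(p-2)\,\frac{\nabla^2v(\xi)-\nabla^2v(\xi,\xi)\,\xi}{|\nabla v|}.$$
It stays bounded along $(\exp_{x_0}(\epsilon e),t_0)$ as $\epsilon\to0$. Since $F$ has an interior minimum at $(x_0,t_0)$, we get $\limsup(\partial_t-\mathcal L)F\le0$ along this curve. So equality holds in (5.3) in the limit, and $\nabla^2v(x_0,t_0)=-\mathrm{Id}/(2t_0)$.

The nearby critical set is therefore a smooth curve $x(t)$. If $p\ne2$, approaching it from all directions in the equation shows that $\nabla^2v(x(t),t)$ is a multiple of the identity. Hence, for every $p$, the drift is bounded near $(x_0,t_0)$.

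Define the coefficients of $\mathcal L$ on the curve by subsequential limits. Then (5.4) holds everywhere near $(x_0,t_0)$, with bounded uniformly parabolic coefficients. The strong maximum principle gives $F=0$ at nearby noncritical points. ∎
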